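# Stable super-resolution of positive sources from a least-squares partition of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morgenshtern and Candès proved that linear programming recovers a nonnegative Rayleigh-regular signal from noisy low-pass data, with noise amplification of order $\mathrm{SRF}^{2r}$. Their proof rests on the Candès–Fernandez-Granda certificates, which require long numerical estimates, carried out separately in one and two dimensions. We give a short self-contained proof that works in every dimension. Least squares and Pythagoras' theorem produce a band-limited approximate partition of unity, which glues one-point certificates into a global one. The proof covers the flat and triangular spectra and improves the explicit constants. In one dimension it reaches the optimal regularity threshold.

## 1. The theorem and its history

### Setting

Let $f\ge1$ be an integer cut-off frequency, let $n=2f+1$, and let $N>n$ be even. Write
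$$\mathbb T^D=(\mathbb R/\mathbb Z)^D,\qquad G=(N^{-1}\mathbb Z/\mathbb Z)^D,\qquad e_k(t)=e^{2\pi \mathrm i\,k\cdot t},\qquad S=\frac N{n-1}=\frac N{2f}.$$
Up to the factor $1+1/(2f)$, the number $S$ is the super-resolution factor $\mathrm{SRF}=N/n$.

The operator $Q$ acts on functions on $G$ by $Qe_k=\widehat Q(k)e_k$, for integer vectors $k\in(-N/2,N/2]^D$. We have $\widehat Q(k)=0$ for $|k|_\infty>f$. For $|k|_\infty\le f$,
$$\widehat Q(k)=1\quad\text{(flat case)},\qquad\text{or}\qquad \widehat Q(k)=\prod_{a=1}^D\Big(1-\frac{|k_a|}{f+1}\Big)\quad\text{(triangular case)}.$$
In both cases $Q$ is real and symmetric. We observe $s=Qx+z$, where $x\ge0$ and the noise $z\in\mathbb R^G$ is arbitrary. Throughout, $\hat x$ is any solution of
$$\min_{y\ge0}\ \|s-Qy\|_1.$$

Let $|t|$ be the wrap-around $\ell_\infty$ distance from $t\in\mathbb T^D$ to $0$. A set is *$\Delta$-separated* if $|\tau-\sigma|\ge\Delta$ for any two distinct points $\tau,\sigma$ in it. The Rayleigh-regular class $\mathcal R_D^+(d,r)$ consists of the signals $x\ge0$ whose support is a union of $r$ sets, each $d/(2f)$-separated.

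**Theorem MC** (Morgenshtern–Candès [1, Theorems 1 and 2]). *Let $D\in\{1,2\}$, and put $\gamma_1=3.74$, $\gamma_2=4.76$, $f_1=128$, $f_2=512$.*

1. *In the flat case, if $x\in\mathcal R_D^+(\gamma_Dr,r)$ and $f\ge f_Dr$, then $\|\hat x-x\|_1\le C(r)\,S^{2r}\|z\|_1$.*
2. *In the triangular case, if $\frac12\le\alpha<1$, $x\in\mathcal R_D^+(\gamma_Dr/\alpha,r)$ and $f\ge2f_Dr$, then $\|\hat x-x\|_1\le C(r,\alpha)\,\mathrm{SRF}^{2r}\|z\|_1$.*

For $D=1$ and $\mathrm{SRF}\ge3.03/r$, the constants stated in [1] are
$$C(r)=4\cdot67.79^r\,r^{2r},\qquad C(r,\alpha)=\frac{C(r)}{\alpha^{2r}}\Big(2\alpha+\frac2{1-\alpha}+\frac{1.11}{2(1-\alpha)^2}\Big).\tag{1}$$

### Previous work

The difficulty is to construct a *certificate* for a separated set $T$. This is a low-degree trigonometric polynomial with values in $[0,1]$ that vanishes on $T$ and grows quadratically away from $T$, uniformly in the number of points. Morgenshtern and Candès multiply $r$ certificates and finish by duality.

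They take the certificates from Candès and Fernandez-Granda [2, §2 and Appendix C]. That construction solves a Hermite interpolation problem with the squared Fejér kernel. It needs tail sums for the kernel and three derivatives, block-matrix inversions, numerically evaluated bounds, and separate arguments near and far from $T$. A refinement by Fernandez-Granda [3] lowers $3.74$ to $2.52$ for large cut-offs. Morgenshtern's fine-grid extension [4] also builds on [2].

A second approach uses the squared distance from an exponential vector to the span of the exponential vectors indexed by $T$. This is the MUSIC function; see [5] for its use as a certificate. For degree $m$, the following is known.

- If $(m-1)\Delta>\sqrt D$, its zero set is exactly $T$ (Kunis, Möller, Peter and von der Ohe [6]). That argument gives no growth estimate.
- If $(m+1)\Delta>2\sqrt D$, it obeys quantitative growth bounds (Catala, Hockmann, Kunis and Wageringel [7]). These come from a singular-value theorem for Vandermonde matrices with clustered pairs of nodes [8]. The condition corresponds to $\gamma_1\approx4$ and $\gamma_2\approx5.66$, so it does not reach Theorem MC.
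- The recent multidimensional analysis of Fannjiang and Li [9] assumes that $m\Delta$ exceeds a sufficiently large constant.

I know of no earlier proof of Theorem MC at full strength that avoids the estimates of [2] or their refinements.

### What is new

The new step is the partition of unity in Lemma 1, together with the gluing formula (5). They replace the whole certificate construction of [2]. There are no kernel tail sums, no derivative interpolation conditions, no estimates for clustered nodes, and no computer calculations. Only textbook Fourier analysis is used.

We prove the following more general statement.

**Theorem 1.** *Let $D\ge1$ and $0<\Delta\le1$. Suppose that the support of $x\ge0$ is a union of $r$ sets, each $\Delta$-separated. Choose real numbers $M>\sqrt D/\Delta$ and $L>1$ such that $m:=r(M+L)\le f$. Put*
$$A=1-\frac D{(M\Delta)^2},\qquad \kappa=\begin{cases}1&\text{in the flat case},\\ \big(1-\frac m{f+1}\big)^{-D}&\text{in the triangular case}.\end{cases}$$
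*Then*
$$\|\hat x-x\|_1\le4\kappa\,A^{-r}\Big(1+\frac{N^2}{2L^2}\Big)^r\|z\|_1.$$

Section 2 contains the entire proof. In Section 3, one choice of $M$ and $L$ gives Theorem MC, with constants smaller than (1). Another choice replaces $3.74$ by any number above $2$, and $4.76$ by any number above $2\sqrt2$. The threshold $2$ is optimal. This answers question (i) of [1, §2.3], which asks whether $3.74$ can be lowered.

The product of $r$ certificates and the duality step are taken from [1]. Inequality (2) below is a form of Ingham's inequality [10], proved with the classical cosine window (see [6]). Reserving part of the bandwidth to handle one extra point is in the spirit of Haraux's argument [11]. Lemma 3 uses the classical proof of Bernstein-type inequalities by averaging translates.

## 2. Proof of Theorem 1

For real $m>0$, let $\mathcal P_m$ be the space of real trigonometric polynomials on $\mathbb T^D$ with frequencies $|k|_\infty\le m$. Degrees need not be integers, and $\mathcal P_m\cdot\mathcal P_{m'}\subset\mathcal P_{m+m'}$. The parameters $\Delta,M,L,m,A,\kappa$ in the lemmas are those of Theorem 1.

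### A partition of unity

**Lemma 1.** *Let $T\subset\mathbb T^D$ be $\Delta$-separated. There are nonnegative polynomials $\psi_*$ and $\psi_\tau$ $(\tau\in T)$ in $\mathcal P_M$ such that*
$$A\le\psi_*+\sum_{\tau\in T}\psi_\tau\le1\quad\text{on }\mathbb T^D,$$
*and at each $\sigma\in T$ all of them vanish except $\psi_\sigma$.*

*Proof.* Work in real $L^2(\mathbb T^D)$, with norm $\|\cdot\|$. Define
$$\phi(t)=(2/\Delta)^{D/2}\prod_{a=1}^D\cos(\pi t_a/\Delta)\quad\text{on }[-\Delta/2,\Delta/2]^D,$$
and $\phi=0$ on the rest of the torus. This function is Lipschitz, with $\|\phi\|=1$ and $\|\nabla\phi\|^2=D\pi^2/\Delta^2$. Let $P$ be the orthogonal projection onto $\mathcal P_{M/2}$, and put
$$u_t=P[\phi(\cdot-t)]=\sum_{|k|_\infty\le M/2}\hat\phi(k)\,e_k(-t)\,e_k.$$
The number $\nu=\|u_t\|^2$ does not depend on $t$. It is positive because $\hat\phi(0)>0$.

The translates $\phi(\cdot-\tau)$, $\tau\in T$, have disjoint supports up to null sets. For $g=\sum_\tau c_\tau\phi(\cdot-\tau)$ we therefore have $\|g\|^2=\sum c_\tau^2$ and $\|\nabla g\|^2=(D\pi^2/\Delta^2)\sum c_\tau^2$. Every frequency removed by $P$ has Euclidean length greater than $M/2$, so Parseval's identity gives
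$$\|g-Pg\|^2\le\frac{\|\nabla g\|^2}{\pi^2M^2}=(1-A)\sum_\tau c_\tau^2.$$
Since $Pg=\sum c_\tau u_\tau$, it follows that
$$A\sum_\tau c_\tau^2\le\Big\|\sum_\tau c_\tau u_\tau\Big\|^2\le\sum_\tau c_\tau^2.\tag{2}$$
In particular, the $u_\tau$ are linearly independent.

Now fit $u_t$ by least squares:
$$u_t=\sum_{\tau\in T}c_\tau(t)\,u_\tau+\rho_t,\qquad \rho_t\perp u_\tau\ \text{ for all }\tau\in T.$$
Define
$$\psi_*(t)=\frac A\nu\|\rho_t\|^2,\qquad\psi_\tau(t)=\frac A\nu\,c_\tau(t)^2.$$
Each $c_\tau(t)$ is a fixed linear functional of $u_t$. So is each coordinate of $\rho_t$ in an orthonormal basis of $\mathcal P_{M/2}$. As functions of $t$, they all lie in $\mathcal P_{M/2}$, and hence $\psi_*,\psi_\tau\in\mathcal P_M$.

At $t=\sigma\in T$ the fit is exact: $\rho_\sigma=0$ and $c_\tau(\sigma)=\delta_{\tau\sigma}$. This is the vanishing property.

Finally, Pythagoras' theorem gives $\nu=\|\rho_t\|^2+\|\sum c_\tau(t)u_\tau\|^2$. By (2), and because $A\le1$,
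$$\nu\le\|\rho_t\|^2+\sum_\tau c_\tau(t)^2\le\nu/A.$$
Multiply by $A/\nu$. ∎

### A certificate for one point

**Lemma 2.** *There is $v\in\mathcal P_L$ with $v(0)=0$ and*
$$1-\frac1{1+2L^2|t|^2}\le v(t)\le1\qquad(t\in\mathbb T^D).\tag{3}$$

*Proof.* Let $\ell=\lceil L\rceil\ge2$. The normalized Fejér kernel
$$F(\theta)=\Big(\frac{\sin\pi\ell\theta}{\ell\sin\pi\theta}\Big)^2$$
has degree $\ell-1<L$ and satisfies $0\le F\le F(0)=1$. Take $|\theta|\le\frac12$ and put $y=\ell^2\theta^2$. If $y\le1$, Euler's product for the sine gives
$$F(\theta)=\prod_{j\ge1,\ \ell\nmid j}\Big(1-\frac y{j^2}\Big)^2\le(1-y)^2\le e^{-2y}\le\frac1{1+2y}.$$
If $y\ge1$, then $|\sin\pi\theta|\ge2|\theta|$ gives $F(\theta)\le1/(4y)\le1/(1+2y)$.

Set $v(t)=1-\prod_aF(t_a)$. Bounding the product by a factor with $|t_a|=|t|$, and using $\ell\ge L$, proves (3). ∎

### Inverting the filter

**Lemma 3.** *For every $p\in\mathcal P_m$ there is $w\in\mathbb R^G$ with $Qw=p|_G$ and $\|w\|_\infty\le\kappa\sup_{\mathbb T^D}|p|$.*

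*Proof.* Recall that $m\le f<N/2$. In the flat case, take $w=p|_G$.

In the triangular case, give $\mathcal P_m$ the supremum norm on $\mathbb T^D$. Let $B_a$ be the Fourier multiplier $|k_a|/m$ on this space. The Fourier series of the triangle wave is
$$|y|=\frac12-\frac2{\pi^2}\sum_{j\in\mathbb Z\text{ odd}}\frac{e^{\pi \mathrm i jy}}{j^2}\qquad(-1\le y\le1),$$
and the absolute values of its coefficients sum to $1$. Substituting $y=k_a/m$ writes $B_a$ as a combination of translations by $j/(2m)$ in coordinate $a$, with these same coefficients. Hence $\|B_a\|\le1$.

Put $\beta=m/(f+1)<1$. On restrictions of $\mathcal P_m$ to $G$, the operator $Q$ acts as $\prod_a(I-\beta B_a)$. By the Neumann series, this product has an inverse on $\mathcal P_m$ of norm at most $(1-\beta)^{-D}=\kappa$. Apply the inverse to $p$ and restrict to $G$. ∎

### Gluing and duality

Let $h=\hat x-x$. Since $x$ is feasible and $\hat x$ is optimal,
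$$\|Qh\|_1\le\|Q\hat x-s\|_1+\|s-Qx\|_1\le2\|z\|_1.\tag{4}$$
Since $\hat x\ge0$, the set $T=\{t\in G:h(t)<0\}$ lies in the support of $x$. So $T=T_1\cup\dots\cup T_r$, where each $T_j$ is $\Delta$-separated and possibly empty.

For each $j$, apply Lemma 1 to $T_j$ and define
$$q_j(t)=\psi^{(j)}_*(t)+\sum_{\tau\in T_j}\psi^{(j)}_\tau(t)\,v(t-\tau).\tag{5}$$
Then $q_j\in\mathcal P_{M+L}$, and $0\le q_j\le1$ on $\mathbb T^D$. For $\sigma\in T_j$ we have $q_j(\sigma)=\psi^{(j)}_\sigma(\sigma)v(0)=0$.

If $t\in G\setminus T_j$, then $|t-\tau|\ge1/N$ for every $\tau\in T_j$. By (3), each $v(t-\tau)$ is at least $(1+N^2/(2L^2))^{-1}$. The weights in (5) sum to at least $A$, so
$$q_j(t)\ge\eta:=A\Big(1+\frac{N^2}{2L^2}\Big)^{-1}.$$

Now put $p=2q_1\cdots q_r-\eta^r\in\mathcal P_m$. It equals $-\eta^r$ on $T$, where $h<0$. It is at least $\eta^r$ on $G\setminus T$, where $h\ge0$. Also $|p|\le2$ on $\mathbb T^D$. Taking $w$ from Lemma 3 and using (4), we get
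$$\eta^r\|h\|_1\le\sum_{t\in G}p(t)h(t)=\langle Qw,h\rangle=\langle w,Qh\rangle\le2\kappa\cdot2\|z\|_1.$$
This proves Theorem 1. ∎

## 3. Consequences

### Theorem MC with smaller constants

**Corollary 2.** *Let $D\in\{1,2\}$. In the flat case put $\alpha=1$ and $\kappa_0=1$. In the triangular case let $0<\alpha<1$ and put $\kappa_0=(1-\alpha)^{-D}$. If $x\in\mathcal R_D^+(\gamma_Dr/\alpha,r)$ and $\alpha f>3r$, then*
$$\|\hat x-x\|_1\le4\kappa_0\,K_D^r\,(r/\alpha)^{2r}\,S^{2r}\,\|z\|_1,\qquad K_1=53.3,\quad K_2=92.5.$$

*Proof.* Apply Theorem 1 with
$$\Delta=\frac{\gamma_Dr}{2\alpha f}<1,\qquad M=\frac{2\alpha f}{3r},\qquad L=\frac{\alpha f}{3r}>1.$$
Then $m=\alpha f$, so $\kappa\le\kappa_0$. Also $M\Delta=\gamma_D/3>\sqrt D$, and $A=1-9D/\gamma_D^2$. Since $rS/\alpha\ge1$,
$$1+\frac{N^2}{2L^2}=1+18(rS/\alpha)^2\le19(rS/\alpha)^2.$$
Finally,
$$\frac{19}A=\frac{19\cdot13.9876}{4.9876}<53.3\quad(D=1),\qquad \frac{19}A=\frac{19\cdot22.6576}{4.6576}<92.5\quad(D=2).\qquad∎$$

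The hypotheses of Theorem MC imply $\alpha f\ge128r$, so Corollary 2 applies. They also imply $S\le\frac{257}{256}\mathrm{SRF}$. We may therefore replace $S$ by $\mathrm{SRF}$ if we raise $K_1$ and $K_2$ to $54$ and $94$. This proves both parts of Theorem MC in both dimensions.

For $D=1$ the resulting constants are smaller than those in (1). We need no condition on $\mathrm{SRF}$. We also do not need $f/r$ or $\alpha f$ to be an integer, as the proof in [1] assumes.

### The optimal threshold in one dimension

**Corollary 3.** *Let $D\ge1$ and $\gamma>2\sqrt D$. There are constants $K$ and $f_0$, depending only on $\gamma$ and $D$, with the following property. If $x\in\mathcal R_D^+(\gamma r,r)$ and $f>f_0r$, then in both the flat and triangular cases*
$$\|\hat x-x\|_1\le(KrS)^{2r}\|z\|_1.$$
*For $D=1$, this statement is false for every $\gamma<2$.*

*Proof.* Choose $\varepsilon>0$ with $(1-2\varepsilon)\gamma>2\sqrt D$, and put $f_0=\max(\gamma/2,1/\varepsilon)$. Apply Theorem 1 with
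$$\Delta=\frac{\gamma r}{2f},\qquad M=\frac{(1-2\varepsilon)f}r,\qquad L=\frac{\varepsilon f}r.$$
Then $A=1-4D/((1-2\varepsilon)\gamma)^2$ is positive and depends only on $\gamma$ and $D$. Moreover $\kappa\le\varepsilon^{-D}$ and $1+N^2/(2L^2)\le3(rS/\varepsilon)^2$. The bound follows.

The obstruction below $2$ is noted in [1]; here is the standard example. Let $D=1$ and $\gamma<2$. Take $f$ large with $r\mid f+1$, and let $N$ be a multiple of $2(f+1)$. Let $x$ be the indicator of $(f+1)^{-1}\mathbb Z/\mathbb Z$, and let $x'\ne x$ be its translate by $1/N$.

Each support is a union of $r$ sets with separation $r/(f+1)$, which is at least $\gamma r/(2f)$ for large $f$. So both signals lie in $\mathcal R_1^+(\gamma r,r)$. They have equal mass, and their Fourier coefficients vanish for $0<|k|\le f$. Hence $Qx=Qx'$, and no method can recover both, even without noise. ∎

I make no claim about the endpoint $\gamma=2$, or about the optimality of $2\sqrt D$ for $D\ge2$.
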